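# The Critical Window for Short XORs in Model Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

Hashing-based model counters add $m$ random parity constraints to a formula on $n$ variables. They need every set of $2^{m+2}$ solutions to keep a survivor with probability at least $1/2+\epsilon$. Zhao, Chaturapruek, Sabharwal and Ermon bounded the constraint density required for this when $\epsilon<3/10$. We compute the limit of the worst-case survival probability throughout the critical window, whenever $m\gg\ln n\ln\ln n$ and $n-m\gg n/\ln n$. The worst case is attained either by a subcube or by a subset of a Hamming sphere. For $m=\alpha n$, this gives the minimum average constraint length with an additive error that tends to zero. We also obtain the leading term of the minimum density for all $m\le n-2$ with $m\to\infty$. The density results hold for every $\epsilon<0.38257\ldots$, and this constant is best possible.

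## 1 Introduction

Counting the solutions of a Boolean formula is a basic step in probabilistic inference. A successful way to approximate the count is to add random parity (XOR) constraints until the formula becomes unsatisfiable (Gomes, Sabharwal, and Selman 2006; Chakraborty, Meel, and Vardi 2013). The classical analysis puts each variable in each constraint with probability $f=1/2$. Solvers are much faster for small $f$ (Gomes et al. 2007), so one wants the smallest density that preserves the guarantee.

Ermon et al. (2014) gave a sufficient condition on $f$ by bounding a variance. Zhao et al. (2016) then studied the minimum density $\tilde f_\epsilon(m,n)$, defined in Section 2. For every $\kappa>1$ and large $m$ they proved $\tilde f_\epsilon>\frac{\log m}{\kappa m}$. For $\epsilon<3/10$ they also proved

$$\tilde f_\epsilon\le\Big(3.6-\tfrac54\log_2\alpha\Big)\frac{\log m}{m}\quad(m=\alpha n),\qquad \tilde f_\epsilon\le\frac{\kappa(1-\beta)}{2\beta}\,\frac{\log^2m}{m}\quad(m=\alpha n^\beta).$$

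Asteris and Dimakis (2016) independently obtained logarithmic length in the linear regime, and Achlioptas and Theodoropoulos (2019) studied constraints drawn from LDPC codes. Meel and Akshay (2020) used edge-isoperimetric inequalities to sharpen the variance bound and built a practical counter on it. In earlier work on randomness extraction, Bogdanov and Guo (2013) showed that density $O(\log m\log(2n/m)/m)$ suffices. They also showed that this order is necessary when $n^{0.99}\le m\le n/6$.

These results locate the transition up to constant factors. *We determine the limiting worst-case probability inside the transition.* This yields the leading constant, the next term and its dependence on $\epsilon$, and the optimal range of $\epsilon$.

A variance bound does not give this information. Mean $4$ and variance $4$ guarantee a survivor only with probability $4/5$, which is where the restriction $\epsilon<3/10$ comes from. We instead follow the number of survivors as the constraints are added, and we treat the additive structure of the solution set separately from its distance structure.

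## 2 Preliminaries: Sparse Hashing and Shattering

We identify $\{0,1\}^n$ with $\mathbb F_2^n$ and use the framework of Zhao et al. (2016).

**Definition 1.** A function from $\mathcal H^f_{m\times n}$ is $h(x)=Ax+b$. The entries of $A\in\mathbb F_2^{m\times n}$ are independent and equal $1$ with probability $f\le 1/2$, and $b$ is uniform and independent of $A$. For $S\subseteq\mathbb F_2^n$, put $S(h)=|S\cap h^{-1}(0)|$. The family *$\epsilon$-shatters* $S$ if $\Pr[S(h)\ge1]\ge\frac12+\epsilon$.

Zhao et al. show that shattering all sets of size $2^{m+c}$, at each level $m$, is the property their counting algorithm needs for a constant factor approximation.

**Definition 2.** For an integer $c\ge2$ with $m+c\le n$, the *worst-case miss probability* is

$$Q_c(m,n,f)=\max_{|S|=2^{m+c}}\Pr[S(h)=0].$$

The *minimum constraint density* $\tilde f_\epsilon(m,n)$ is the least $f\in[0,\frac12]$ with $Q_2(m,n,f)\le\frac12-\epsilon$. It is $\infty$ if there is no such $f$.

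Supersets of shattered sets are shattered, so requiring this for all $c\ge2$ gives the same density.

Our answers involve three quantities. The first is a distance. Let $H$ be the binary entropy function in bits, and define $p\in(0,\frac12)$ and $D$ by

$$H(p)=m/n,\qquad D=2p(1-p)n.$$

Thus $D=\Theta(m/\log(2n/m))$ is roughly the mean distance in a Hamming sphere with $2^m$ points.

The second is the probability $\pi_{m,c}$ that a uniformly random system of $m$ linear equations in $m+c$ unknowns is inconsistent. Write $\Pi_k=\prod_{i=1}^k(1-2^{-i})$. The matrix of the system has rank $m-k$ with probability

$$2^{-k(k+c)}\frac{\Pi_m\Pi_{m+c}}{\Pi_k\Pi_{k+c}\Pi_{m-k}}$$

(see Kolchin 1999). Hence

$$\pi_c:=\lim_{m\to\infty}\pi_{m,c}=\sum_{k\ge1}(1-2^{-k})\,2^{-k(k+c)}\frac{\Pi_\infty}{\Pi_k\Pi_{k+c}},\qquad \pi_2=0.11742\ldots$$

The third is the probability that a Poisson variable with lognormal mean equals zero:

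$$L_c(\lambda)=\mathbb E\exp\!\big(-2^c e^{\sqrt\lambda Z-\lambda/2}\big),\qquad Z\sim N(0,1).$$

This function is continuous and strictly increasing, from $L_c(0)=e^{-2^c}$ to $L_c(\infty)=1$.

## 3 The Exact Constraint Density

We say that $m=m(n)$ is in the *main range* if, as $n\to\infty$,

$$\frac{m}{\ln n\,\ln\ln n}\to\infty\qquad\text{and}\qquad\frac{n-m}{n/\ln n}\to\infty. \tag{1}$$

This includes $m=\alpha n$ and $m=\alpha n^\beta$ for all $\alpha,\beta\in(0,1)$.

**Theorem 1.** Let $\epsilon^*=\frac12-\pi_2=0.38257\ldots$

1. For all $1\le m\le n-2$, the density $\tilde f_\epsilon(m,n)$ is finite if and only if $\epsilon\le\frac12-\pi_{m,2}$.

2. Fix $\epsilon\in(0,\epsilon^*)$. As $m\to\infty$, uniformly in $n\ge m+2$,
$$\tilde f_\epsilon(m,n)=(1+o(1))\,\frac{1-m^{-1/D}}2 .$$

3. Fix $\epsilon\in(0,\epsilon^*)$ and define $\lambda_\epsilon$ by $L_2(\lambda_\epsilon)=\frac12-\epsilon$. In the main range,
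$$m\,\big(1-2\tilde f_\epsilon(m,n)\big)^D\longrightarrow\lambda_\epsilon .$$

In both regimes studied by Zhao et al. we have $D\gg\ln^2m$, and part 3 becomes

$$\tilde f_\epsilon(m,n)=\frac{\ln m-\ln\lambda_\epsilon+o(1)}{4p(1-p)\,n}.$$

For $m=\alpha n$, the minimum average constraint length is therefore

$$\frac{\ln (m/\lambda_\epsilon)}{4p(1-p)}+o(1).$$

At $\alpha=1/2$, for example, their bounds place $m\tilde f_\epsilon/\ln m$ between $1$ and $4.85$, and its limit is about $1.28$. For $m=\alpha n^\beta$, the leading term of the density is $\frac{1-\beta}{4\beta\ln2}\frac{\ln^2m}{m}$. By part 1, no density works for large $m$ if $\epsilon>\epsilon^*$.

## 4 The Worst-Case Shattering Probability

Part 3 of Theorem 1 follows from a limit law.

**Theorem 2.** Fix an integer $c\ge2$. In the main range, if $m(1-2f)^D\to\lambda\in[0,\infty]$, then

$$Q_c(m,n,f)\longrightarrow\max\{\pi_c,\;L_c(\lambda)\}.$$

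Since $L_c(0)<\pi_c$, the limit is constant for all sufficiently small $\lambda$. From a finite point of the window onward, short XORs thus have the same limiting worst case as long ones.

The two terms have different causes. In a subcube, linear dependencies make survivors come in groups, which leaves more cells empty. In a Hamming sphere, each short constraint splits the set slightly unevenly, and these imbalances multiply to a lognormal factor.

The main work is to show that no set can combine the two effects. We prove that a sum of four random points of any set has weight noticeably larger than $D$. It follows that the additively structured part of the set is split almost evenly. The survivors from the remaining part are affinely independent, and their number fluctuates no more than it does for a sphere. If the structured part is a fraction $s$ of the set, the miss probability is asymptotically at most $\pi_c^{\,s}L_c(\lambda)^{1-s}$.

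The first condition in (1) excludes only parameters for which the constraints cannot be sparse. Indeed, if $m\to\infty$ and $m=O(\ln n\ln\ln n)$, then $D=O(\ln m)$, and Theorem 1 shows that $\tilde f_\epsilon$ stays bounded away from zero. The second condition is necessary for the limit law.

**Proposition 1.** If $c\le n-m=O(n/\ln n)$ and $m(1-2f)^D\to\lambda\in(0,\infty)$, then $\liminf Q_c(m,n,f)>\pi_c$. In particular, the formula of Theorem 2 fails there for all small $\lambda>0$.

The proofs are in the appendix and draw on several existing ideas. The one substantial external input is an isoperimetric inequality of Kirshner and Samorodnitsky (2021); isoperimetry was brought to this problem by Meel and Akshay (2020). Lemma 1 uses standard compressions (Bollobás and Leader 1996; Even-Zohar and Lovett 2014), which Huczynska, Rakhmonov, and Yip (2026) apply similarly to additive tuples. Lemma 6 is in the spirit of Mrs. Gerber's lemma (Wyner and Ziv 1973), and Lemma 7 uses Lindeberg's method. Lognormal corrections to solution counts are familiar from small subgraph conditioning (Robinson and Wormald 1994). Low-weight sources were used as hard instances, with a test related to that of Lemma 11, by Bogdanov and Guo (2013).

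## 5 Conclusions

For constraints with independent entries, the worst-case shattering probability in the main range is governed by the single parameter $m(1-2f)^D$. Outside that range we have determined the leading term of the minimum density, but not the next one. When $n-m=O(n/\ln n)$, empty constraints occur inside the window, and finding the limit law there remains open. Our limit theorems do not come with error bounds at practical problem sizes.

## Appendix: Proofs

Throughout, $c\ge2$ is fixed, $\rho=1-2f$, and $|z|$ is the Hamming weight of $z$. A *flat* is an affine subspace. A row $a$ of $A$ satisfies $\mathbb E(-1)^{a\cdot z}=\rho^{|z|}$, with $0^0=1$. We use the standard estimates

$$\sum_{d\le un}\binom nd\le2^{nH(u)}\quad(u\le\tfrac12),\qquad\binom nw\ge\frac{2^{nH(w/n)}}{\sqrt{8w}}\quad(1\le w\le \tfrac n2).$$

### Part I: Long Constraints and Subcubes

For $K\ge1$, let $P_K(T)=\Pr[T(h)=0]$, where $h$ is drawn from $\mathcal H^{1/2}_{K\times n}$. Order $\mathbb F_2^n$ by the integer value $\sum_j2^{j-1}x_j$.

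**Lemma 1.** Among sets of a given size, the initial segment maximizes $P_K$.

*Proof.* The law of $h$ is invariant under affine bijections of $\mathbb F_2^n$. Given that $h^{-1}(0)$ is nonempty and has dimension $k$, it is therefore a uniform $k$-flat. So it suffices to show that initial segments are avoided by the most $k$-flats.

Let $v\ne0$ have highest nonzero coordinate $j$. Compress $T$ as follows: in each pair $\{x,x+v\}$ containing exactly one point of $T$, move that point to the member whose $j$-th bit is $0$. Flats invariant under adding $v$ are unions of pairs, so compression does not affect whether they avoid $T$.

Every other $k$-flat has the form $\{y+\phi(y)v:y\in E\}$, for a unique $k$-flat $E\subseteq\{y:y_j=0\}$ and a unique affine $\phi:E\to\mathbb F_2$. Fix $E$. If a pair above $E$ lies entirely in $T$, no $\phi$ gives an avoiding flat, before or after compression. Otherwise, avoiding $T$ prescribes the values of $\phi$ at certain points. After compression the same points are prescribed, all with value $1$. The new linear system has the same homogeneous part and has the solution $\phi\equiv1$, so it has at least as many solutions.

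Each nontrivial compression lowers the sum of the integer values in $T$, so repeated compression terminates. If $y<x$, $x\in T$ and $y\notin T$, then compression along $x+y$ is nontrivial. The final set is thus an initial segment. ∎

**Lemma 2.** We have $\pi_{K,c}\ge2^{-c-2}$. If $n\ge K+c$ and $|T|=s2^{K+c}$, then $P_K(T)\le\pi_{K,c}^{\min(1,s)}$.

*Proof.* Write $\pi=\pi_{K,c}$. If the first $K-1$ rows of a uniform $K\times(K+c)$ matrix are independent, the last lies in their span with probability $2^{-c-1}$. A system with dependent rows is inconsistent with probability at least $1/2$. This proves the first claim.

For the second, monotonicity and Lemma 1 let us assume that $s\le1$ and that the ambient space is $\mathbb F_2^{K+c}$. A nonempty cell has dimension $k\ge c$. A uniform $k$-flat can be sampled by drawing $c+1$ independent uniform points and then a uniform $k$-flat through them. Hence

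$$P_K(T)\le\pi+(1-\pi)(1-s)^{c+1}.$$

Let $Y$ be Poisson with mean $l=\ln(1/\pi)\le(c+2)\ln2$. Since $l/(1-e^{-l})$ is increasing,

$$\mathbb E[Y\mid Y\ge1]=\frac{l}{1-e^{-l}}\le\frac{16}{15}(c+2)\ln2\le c+1.$$

Jensen's inequality, conditionally on $Y\ge1$, gives $\pi^s=\mathbb E(1-s)^Y\ge\pi+(1-\pi)(1-s)^{c+1}$. ∎

**Lemma 3.** For every $f\le1/2$, we have $Q_c(m,n,f)\ge\pi_{m,c}=Q_c(m,n,\frac12)$.

*Proof.* The equality follows from Lemma 1. Let $S=\mathbb F_2^{m+c}\times\{0\}$, and let $m-\Delta$ be the rank of the first $m+c$ columns of $A$. Then

$$\Pr[S(h)=0]=\mathbb E[1-2^{-\Delta}]=\sum_{k\ge1}2^{-k}\Pr[\Delta\ge k]. \tag{2}$$

A column lies in a given $r$-dimensional subspace $V$ with probability $2^{r-m}\sum_{y\in V^\perp}\rho^{|y|}\ge2^{r-m}$. Exposing columns one at a time, we can therefore couple the rank so that it never exceeds that of a uniform matrix. Each term of (2) is thus smallest at $f=1/2$. ∎

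### Part II: Distances in an Arbitrary Set

We first record some entropy estimates. The function $(1-u)\ln(1-u)-u\ln u$ is concave on $[0,\frac12]$ and vanishes at both ends, so it is nonnegative. It also has the same sign as the derivative of $H(u)^2/(u(1-u))$. Thus, on $(0,\frac12]$,

$$H(u)\le2u\log_2(1/u),\qquad \frac{H(u)^2}{u(1-u)}\ \text{ is increasing.} \tag{3}$$

Comparing $u=D/(4n)=p(1-p)/2$ with $u=p$ gives

$$\sum_{d\le D/4}\binom nd\le2^{m/\sqrt2}. \tag{4}$$

Next, we have the expansion

$$H(u)=\sum_{k\ge1}\gamma_k\big(1-(1-2u)^{2k}\big),\qquad \gamma_k=\frac1{2k(2k-1)\ln2}.$$

Put $\bar\gamma_i=\sum_{k>i}\gamma_k$, so that $\bar\gamma_0=1$ and $\bar\gamma_1>1/4$. Define

$$\tau=(1-2p)^2,\qquad R=\frac m{2D}=\frac{H(p)}{1-\tau}=\sum_{i\ge0}\bar\gamma_i\tau^i,\qquad\eta=1-\frac1R .$$

Since $R\ge1$, we have $\tau\ge1-m/n$. Also $R\ge1+\tau/4$ and $R\ge\frac14\log_2(1/p)$. Hence

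$$D\le\frac m2,\qquad\eta\ge\frac{n-m}{5n},\qquad\frac nD\le\frac1p\le16^R. \tag{5}$$

In the main range,

$$\frac D{\ln m},\qquad \eta\ln m,\qquad\eta^2D,\qquad\frac{\eta^2m}{\ln n}\qquad\text{all tend to }\infty. \tag{6}$$

Indeed, (3) shows that eventually $p\ge1/n$, and then $D\ge pn\ge m/(2\log_2n)$. This gives the first limit. For the others, if $m\le n/2$ then $\eta\ge1/10$. If $m>n/2$, then $D=\Theta(n)$ and $\eta\ln n\to\infty$.

In Parts II and III we consider a sequence of parameters with $m\to\infty$ that satisfies one of the following assumptions.

* **(A)** Condition (1) holds and $m\rho^D\to\lambda<\infty$. Put $\ell=\ln m-\ln(1+\lambda)$.
* **(B)** $D\to\infty$ and $m\rho^D\le m^{-\kappa}$ for a fixed $\kappa>0$. Put $\lambda=0$ and $\ell=(1+\kappa)\ln m$.

In both cases $\rho\le e^{-\ell/D}$ for large $m$. Along the sequence, $S$ is an arbitrary set of size $2^{m+c}$, and $X_1,X_2,\ldots$ are independent uniform elements of $S$.

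Let $N_i$ count the vectors $z$ with $0<|z|\le D/4$ in the kernel of the first $i$ rows of $A$.

**Lemma 4.** $\sum_{i=0}^m2^{i-m}\,\mathbb EN_i\to0$.

*Proof.* The sum equals

$$\sum_{1\le d\le D/4}\binom nd2^{-m}\sum_{i=0}^m(1+\rho^d)^i.$$

Replace $\rho^d$ by its upper bound $e^{-2u}$, where $u=\ell d/(2D)$. By (4), the terms with $u>1$ contribute at most

$$(m+1)\,2^{m/\sqrt2}\Big(\frac{1+e^{-2}}2\Big)^m\le(m+1)(0.93)^m.$$

For $u\le1$, the inner sum is at most $9(1+e^{-2u})^m$. Also $(1+e^{-2u})/2\le e^{-u+u^2/2}$ and $mu=R\ell d$. So the $d$-th term is at most $9\theta_d^{\,d}$, where

$$\theta_d=\frac{en}d\,e^{-R\ell(1-u/2)}.$$

It suffices to show that $\theta_d\to0$ uniformly.

If $u\le1/\ell$, then (5) gives $\theta_d\le me^{-R(\ell-5)}$. This tends to zero because $(R-1)(\ell-5)+\ell-\ln m\to\infty$, by (6) in case (A) and by the choice of $\ell$ in case (B).

If $1/\ell<u\le1$, then $d>2D/\ell^2$, so $\theta_d\le2\ell^2(16e^{-\ell/2})^R\to0$. ∎

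For larger distances we use the following edge-isoperimetric inequality.

**Proposition 2** (Kirshner and Samorodnitsky 2021). Let $1\le w\le n'/2$ and $1\le d\le2w(n'-w)/n'$ be integers. If $T\subseteq\mathbb F_2^{n'}$ and $|T|\le\binom{n'}w$, then the number of ordered pairs in $T$ at distance $d$ is at most

$$|T|\cdot2^{\,wH\left(\frac d{2w}\right)+(n'-w)H\left(\frac d{2(n'-w)}\right)}.$$

Define

$$D_-=D-2-Dm^{-1/10},\qquad g(z)=m\rho^{|z|}\,\mathbf 1\{|z|>D/4\}.$$

**Lemma 5.** Let $z=X_1+\dots+X_j$ for a fixed even $j\ge2$. Then $\Pr[|z|\le D_-]=o(1/m)$, and $(g(z)-\lambda)_+\to0$ in probability. Moreover, $\mathbb Ee^{kg(z)}=O(1)$ for every fixed $k>0$.

*Proof.* Condition on $v=X_3+\dots+X_j$ and put $T=S\cup(S+v)$. Let $w=\lfloor pn\rfloor$, so $1\le w\le m$ for large $m$. Let $n'$ be least with $\binom{n'}w\ge2^{m+c+1}$. Since $\binom nw\le2^m$, we have $n'>n\ge2w$, and so $\binom{n'}w\le2^{m+c+2}$. Regard $T$ as a subset of $\mathbb F_2^{n'}$. With $\sigma=w/n'$,

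$$2^m\le2^{n'H(\sigma)}=O(\sqrt m\,2^m),\qquad D':=2w(1-\sigma)\ge D-2.$$

Let $1\le d\le D_-$ and write $d=(1-s)D'$, so that $s\ge m^{-1/10}$. The exponent in Proposition 2 equals $n'(H(\sigma)-I)$, where $I$ is the mutual information of two Bernoulli$(\sigma)$ bits that differ with probability $d/n'$. Both bits equal $1$ with probability $\sigma^2(1+t)$, where $t=s(1-\sigma)/\sigma$.

Write $I\ln2$ as a sum of four nonnegative terms $x\ln(x/y)-x+y$, one for each outcome, where $x$ is the joint probability and $y$ is the product of the marginals. Keeping only the outcome $(1,1)$ gives

$$I\ln2\ge\sigma^2\big((1+t)\ln(1+t)-t\big)\ge\tfrac12\sigma^2t\ln(1+t)\ge\tfrac14s^2\sigma\ln(1/\sigma).$$

The last step uses $\ln(1+t)\ge s\ln(1/\sigma)$, which holds by concavity. By (3), $n'I\ge s^2m/8$. Proposition 2 now yields

$$\Pr[|z|=d]=O(\sqrt m)\,2^{-m^{4/5}/8}.$$

Together with $\Pr[z=0]\le2^{-m}$, this proves the first claim.

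Since $g\le me^{-\ell/4}=O(m^{3/4})$ everywhere, the event $|z|\le D_-$ contributes $o(1)$ to $\mathbb Ee^{kg(z)}$. Off this event, with $s_*=2/D+m^{-1/10}$,

$$g(z)\le m\rho^{D_-}=(m\rho^D)^{1-s_*}m^{s_*}\to\lambda.$$

In case (A) this uses $s_*\ln m\to0$. In case (B) it uses only $s_*\to0$. The other two claims follow. ∎

**Lemma 6.** $g(X_1+X_2+X_3+X_4)\to0$ in probability.

*Proof.* Case (B) is contained in Lemma 5, so assume (A).

Reveal the bits of a uniform $X\in S$ in order. Let $q_j$ be the conditional probability that bit $j$ is $1$. Let $\iota_j$ be $-\log_2$ of the conditional probability of the value observed. Then $\sum_j\iota_j=m+c$, and the $\iota_j-H(q_j)$ are martingale differences. Splitting at $\iota_j=\log_2n$, and using that $t^22^{-t}$ decreases for $t\ge3$, we get

$$\sum_j\mathbb E\iota_j^2\le(m+c)\log_2n+\log_2^2n=O(m\ln n).$$

By Chebyshev's inequality and (6), with probability $1-o(1)$,

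$$\sum_jH(q_j)\ge m(1-\eta/6). \tag{7}$$

Let $\bar t=\frac1n\sum_j(1-2q_j)^4$ and $t=\min(\bar t,\tau)$. For $k\ge2$ we have $\gamma_{2k-1}+\gamma_{2k}\le(\frac25+\frac14)\gamma_k$. Hence $\bar\gamma_{2i}\le\frac23\bar\gamma_i$ for $i\ge1$. Using $(1-2q)^{2k}\ge(1-2q)^{4\lceil k/2\rceil}$ and Jensen's inequality,

$$\frac1n\sum_jH(q_j)\le\sum_k\gamma_k\big(1-t^{\lceil k/2\rceil}\big)=(1-t)\sum_{i\ge0}\bar\gamma_{2i}t^i\le(1-t)\Big(1+\tfrac23(R-1)\Big).$$

The last factor equals $R(1-\eta/3)$. As $m=2DR$, inequality (7) implies $n(1-t)\ge2D(1+\eta/6)$. Since $n(1-\tau)=2D$, this forces $t=\bar t$. Thus

$$\sum_j\big(1-(1-2q_j)^4\big)\ge2D(1+\eta/6).$$

Now reveal $X_1,\dots,X_4$ together, one coordinate at a time, and let $q_{i,j}$ be the value of $q_j$ for $X_i$. Bit $j$ of their sum $z$ equals $1$ with conditional probability

$$\frac12\Big(1-\prod_{i=1}^4(1-2q_{i,j})\Big)\ge\frac18\sum_{i=1}^4\big(1-(1-2q_{i,j})^4\big).$$

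The sum $V$ of these conditional probabilities is therefore at least $D(1+\eta/6)$ with probability $1-o(1)$. The usual exponential supermartingale gives $\mathbb E\exp(-s|z|+(1-e^{-s})V)\le1$. Taking $s=\eta/24$,

$$\Pr\big[|z|\le D(1+\eta/12),\ V\ge D(1+\eta/6)\big]\le e^{-\eta^2D/576}\to0.$$

So with probability $1-o(1)$ we have $g(z)\le(1+\lambda)e^{-\eta\ell/12}$, which tends to zero by (6). ∎

### Part III: Upper Bound on the Miss Probability

For a tuple $(x_1,\dots,x_r)$ of points and $U\subseteq\{1,\dots,r\}$, write $x_U=\sum_{j\in U}x_j$. Call the tuple *spread* if $|x_U|>D/4$ for every nonempty $U$ of even size. All $r$ points satisfy one random constraint with probability $2^{-r}\sum_{|U|\text{ even}}\rho^{|x_U|}$. A spread tuple therefore survives the first $i\le m$ constraints with probability at most

$$2^{-ri}\,\Gamma,\qquad\text{where }\ \Gamma=\exp\Big(\sum_{U\ne\emptyset,\ |U|\text{ even}}g(x_U)\Big). \tag{8}$$

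For the random tuple $(X_1,\dots,X_r)$ with $r$ fixed, every fixed moment of $\Gamma$ is bounded, by Lemma 5 and Hölder's inequality.

Fix $K\ge1$ and put $M=m-K$. All $o(1)$ terms are for fixed $K$, and constants in $O(\cdot)$ do not depend on $K$. For a set $T$, let $T_i$ consist of its points that satisfy the first $i$ constraints. Define

$$F(t,w)=\mathbb E\,e^{-wY_t},\qquad Y_t=e^{\sqrt tZ-t/2},$$

so that $L_c(\lambda)=F(\lambda,2^c)$.

**Lemma 7.** For any $B\subseteq S$,

$$\mathbb E\exp(-|B_M|/2^K)\le F(\lambda,|B|/2^m)+O(2^{-K})+o(1).$$

If $g(X_1+X_2)\to\lambda$ in probability, equality holds with errors of the same order.

*Proof.* The function $F$ solves the equation $\partial_tF=\frac12w^2\partial_w^2F$ of geometric Brownian motion. For $t\le\lambda$ and $1\le r\le4$,

$$0\le(-w)^r\partial_w^rF=\mathbb E\big[(wY_t)^re^{-wY_t}\big]=O(\min(1,w^r)). \tag{9}$$

In particular, $\partial_tF$ and $\partial_t^2F$ are bounded.

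Put $W_i=2^{i-m}|B_i|$. Then $W_{i+1}=W_i(1+\zeta_i)$, where $\zeta_i$ is the average of $(-1)^{a_{i+1}\cdot x+b_{i+1}}$ over $x\in B_i$ and $a_{i+1}$ is row $i+1$ of $A$. Averages over the empty set are taken to be zero. Given the first $i$ constraints, $\zeta_i$ is symmetric. For even $r$, its conditional $r$-th moment is the average of $\rho^{|x_1+\dots+x_r|}$ over $B_i^r$.

Expand $F(t,w(1+\zeta))$ to third order in $\zeta\in[-1,1]$. The remainder is $O(w^4\zeta^4)$, because $\partial_w^4F$ is bounded. It is also $O(\zeta^4)$: for $|\zeta|\le\frac12$ use (9), and otherwise note that every term of the expansion is bounded.

Let $t_i=\lambda(M-i)/m$ and $\psi_i=\frac12W_i^2\,\partial_w^2F(t_{i+1},W_i)$. The odd terms have mean zero, so

$$\mathbb E\big[F(t_{i+1},W_{i+1})-F(t_i,W_i)\big]=\mathbb E\Big[\psi_i\Big(\zeta_i^2-\frac\lambda m\Big)\Big]+O\big(\mathbb E[\min(1,W_i^4)\zeta_i^4]+m^{-2}\big). \tag{10}$$

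Here $0\le\psi_i=O(\min(1,W_i^2))$.

To sum these terms, we claim that for $r\in\{2,4\}$ and any $\phi:\mathbb F_2^n\to[0,1]$,

$$\begin{aligned}&\sum_{i<M}\mathbb E\Big[\min(1,W_i^r)\operatorname*{avg}_{B_i^r}\phi(x_1+\dots+x_r)\Big]\\&\qquad\le7\cdot2^{-K}+o(1)+2^{rc}\,\mathbb E\big[m\,\phi(X_1+\dots+X_r)\,\Gamma\,\mathbf 1_{\rm spread}\big].\end{aligned} \tag{11}$$

An even sum of points of $B_i$ lies in the kernel of the first $i$ rows. There are at most seven nonempty even sets $U$. Fixing all entries except one indexed by $U$ shows that the fraction of non-spread tuples in $B_i^r$ is at most $7(1+N_i)/|B_i|$. For these tuples use $\min(1,W_i^r)\le W_i$. Their total contribution is at most $7\sum_{i<M}2^{i-m}(1+\mathbb EN_i)$, and Lemma 4 bounds this by the first two terms. For spread tuples use $\min(1,W_i^r)\le W_i^r$ and (8). This gives the last term and proves (11).

With $r=4$ and $\phi(z)=\rho^{|z|}$, the last term of (11) tends to zero by Lemma 6 and the moment bounds on $g$ and $\Gamma$. With $r=2$ and $\phi(z)=(\rho^{|z|}-\lambda/m)_+$, it tends to zero by Lemma 5. Now sum (10) over $i<M$. Since $t_0\to\lambda$ and $F(t_M,W_M)=\exp(-|B_M|/2^K)$, the inequality follows.

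Under the additional hypothesis we may take $\phi(z)=|\rho^{|z|}-\lambda/m|$ for $r=2$, which gives equality. ∎

The next lemma says that the last $K$ constraints behave like long ones.

**Lemma 8.** $\Pr[S(h)=0]=\mathbb E\,P_K(S_M)+o(1)$.

*Proof.* Lemma 4 gives $\mathbb EN_M\to0$, and Markov's inequality gives $\Pr[|S_M|>J]\le2^{K+c}/J$. Condition on the first $M$ constraints, and suppose that $N_M=0$ and $|S_M|\le J$.

The values of a new constraint on $S_M$ form a random vector in $\mathbb F_2^{S_M}$. Its Fourier coefficient at $U\subseteq S_M$ is $0$ if $|U|$ is odd. It is $1$ if $|U|$ is even and the points of $U$ sum to zero. In all other cases it lies in $[0,\rho^{D/4}]$. A long constraint has the same coefficients, except that those of the last kind are $0$.

The total variation distance over $K$ constraints is thus at most $K2^J\rho^{D/4}=o(1)$. Now let $J\to\infty$. ∎

We next split $S$ into a structured part and a remainder. By Lemma 6, there is a positive sequence $\delta\to0$ with $\Pr[g(X_1+\dots+X_4)>\delta]\le\delta^2$. Put

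$$G=\big\{x\in S:\Pr[X_1+X_2+X_3=x]\ge\delta/|S|\big\},\qquad B=S\setminus G.$$

On $G$, the law of $X_1$ is at most $1/\delta$ times the law of a sum of three samples. Hence

$$\Pr[X_1\in G,\ g(X_1+X_2)>\delta]\le\delta. \tag{12}$$

**Lemma 9.**

(a) $\operatorname{Var}|G_M|\le2^{K+c}+o(1)$.

(b) With probability $1-o(1)$, we have $P_K(S_M)=P_K(G_M)\,(1-2^{-K})^{|B_M|}$.

*Proof.* (a) Sum the covariances of the survival indicators over pairs in $G$. Non-spread pairs, including the diagonal, contribute at most $|G|2^{-M}(1+\mathbb EN_M)\le2^{K+c}+o(1)$. By (8), spread pairs contribute at most

$$4^{K+c}\,\mathbb E\big[\mathbf 1_{X_1\in G}\,(e^{g(X_1+X_2)}-1)\big].$$

This tends to zero by (12) and Lemma 5.

(b) Let $\nu(a)=\mathbb E(-1)^{a\cdot X_1}$ and $\hat B(a)=\sum_{y\in B}(-1)^{a\cdot y}$. Write $\mathbb E_a$ for the uniform average over $\mathbb F_2^n$. Then

$$\mathbb E_a\nu^4=\Pr[X_1+\dots+X_4=0]\le\frac1{|S|},\qquad\mathbb E_a\nu^2\hat B^2\le|S|\Pr[X_1+X_2+X_3\in B]\le\delta|S|.$$

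For every $r\ge3$, the Cauchy–Schwarz inequality gives

$$\Pr[X_1+\dots+X_r\in B]=\mathbb E_a\nu^r\hat B\le\mathbb E_a|\nu|^3|\hat B|\le\sqrt\delta.$$

By (8), for fixed $r\ge3$ the expected number of spread $r$-tuples in $S_M$ with sum in $B$ is at most $2^{r(K+c)}(\mathbb E\Gamma^2)^{1/2}\delta^{1/4}=o(1)$.

Suppose that a point of $B_M$ lies in the affine span of the other points of $S_M$. It is then a sum of $r$ affinely independent points of $S_M$, where $r$ is odd and $3\le r\le|S_M|$. If $N_M=0$, these points form a spread tuple. Truncating at $|S_M|\le J$ as in Lemma 8 shows that this event has probability $o(1)$.

Off this event, the values of a uniform affine map at the points of $B_M$ are uniform, mutually independent, and independent of its values on $G_M$. This gives the formula. ∎

**Lemma 10.** Under (A) or (B), $\limsup Q_c(m,n,f)\le\max\{\pi_c,L_c(\lambda)\}$.

*Proof.* Take $S$ to be a worst set. Pass to a subsequence that attains the limit superior and on which $|G|/|S|\to s$. Lemmas 8, 9(b) and 2 give

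$$\Pr[S(h)=0]\le\mathbb E\Big[\pi_{K,c}^{\min(1,\,|G_M|/2^{K+c})}\,e^{-|B_M|/2^K}\Big]+o(1).$$

By Lemma 9(a), $\mathbb E\big||G_M|/2^{K+c}-s\big|\le2^{-K/2}+o(1)$. The map $t\mapsto\pi_{K,c}^{\min(1,t)}$ has Lipschitz constant at most $(c+2)\ln2$ on $[0,\infty)$. Lemma 7 therefore gives

$$\limsup\Pr[S(h)=0]\le\pi_{K,c}^{\,s}\,F\big(\lambda,(1-s)2^c\big)+O(2^{-K/2}).$$

By Jensen's inequality, $F(\lambda,(1-s)2^c)\le L_c(\lambda)^{1-s}$. Letting $K\to\infty$ gives the bound $\pi_c^{\,s}L_c(\lambda)^{1-s}\le\max\{\pi_c,L_c(\lambda)\}$. ∎

### Part IV: Lower Bound on the Miss Probability

Let $\Omega$ be the Hamming sphere of least radius $w\le n/2$ that has at least $2^{m+c}$ points. If there is none, let $\Omega=\mathbb F_2^n$. Let $D_\Omega$ be the mean distance between two independent uniform points of $\Omega$. It equals $2w(n-w)/n$ or $n/2$, respectively. The next lemma assumes neither (A) nor (B).

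**Lemma 11.** We have $D_\Omega\le D(1+O(\ln m/m))+2$. Every $S\subseteq\Omega$ of size $2^{m+c}$ satisfies

$$m\rho^{D_\Omega}\,\Pr[S(h)\ge1]\le4(1+2^c).$$

*Proof.* Let $j=w-1$ for a sphere and $j=\lfloor n/2\rfloor$ for the cube. Then $D_\Omega\le2j(n-j)/n+2$ and $2^j\le\binom nj<2^{m+c}$. It follows that $nH(j/n)\le m+O(\ln m)$. By (3),

$$2j(n-j)/n\le D\max\{1,(nH(j/n)/m)^2\}.$$

This proves the first claim.

For the second we may assume $\rho>0$. Let $\omega(a)$ be the average of $(-1)^{a\cdot y}$ over $y\in\Omega$, and put $\Phi=\sum_{i=1}^m\omega(a_i)(-1)^{b_i}$. Then $\Phi$ has mean zero and variance

$$\Lambda=m\,\mathbb E_{y,y'\in\Omega}\,\rho^{|y+y'|}\ge m\rho^{D_\Omega},$$

where the inequality is Jensen's.

Now condition on $h(x)=0$ for some fixed $x\in\Omega$. The law of $A$ is unchanged, and $b=Ax$. The terms of $\Phi$ are still independent, so its variance is at most $\Lambda$. Its mean becomes $m\,\mathbb E_{y\in\Omega}\rho^{|x+y|}$, which equals $\Lambda$ by the symmetry of $\Omega$. Chebyshev's inequality gives

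$$\Pr[S(h)\ge1]\le\Pr[\Phi\ge\tfrac\Lambda2]+\sum_{x\in S}2^{-m}\Pr[\Phi<\tfrac\Lambda2\mid h(x)=0]\le\frac{4(1+2^c)}\Lambda.$$

This proves the second claim. ∎

**Proof of Theorem 2.** In the main range, (6) and Lemma 11 give

$$D_\Omega\le D\big(1+o(1/\ln m)\big),\qquad D_-=D\big(1-o(1/\ln m)\big).$$

If $\lambda=\infty$, then $m\rho^{D_\Omega}\to\infty$, and Lemma 11 gives $Q_c\to1$.

Let $\lambda<\infty$. By Lemmas 3 and 10, it remains to prove $\liminf Q_c\ge L_c(\lambda)$. We may assume $\lambda>0$, since $L_c(0)<2^{-c-2}\le\pi_c$.

Averaging over the subsets of $\Omega$ of size $2^{m+c}$, we find one, $S$, with $\mathbb E|X_1+X_2|\le D_\Omega$. By Lemma 5,

$$\mathbb E\big||X_1+X_2|-D_-\big|\le D_\Omega-D_-+2D\Pr[|X_1+X_2|\le D_-]=o(D/\ln m).$$

Hence $g(X_1+X_2)\to\lambda$ in probability. As $\lambda>0$, inequality (12) forces $|G|/|S|\to0$. So for fixed $K$, the set $G_M$ is empty with probability $1-o(1)$.

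Uniformly in $j\ge0$, we have $(1-2^{-K})^j=e^{-j/2^K}+O(2^{-K})$. Lemmas 8 and 9(b), with the equality case of Lemma 7, now give

$$\Pr[S(h)=0]=L_c(\lambda)+O(2^{-K})+o(1).$$

Letting $K\to\infty$ completes the proof. ∎

**Proof of Proposition 1.** We have $\gamma_1\tau\le1-H(p)=O(1/\ln n)$, so $D=\frac n2(1-O(1/\ln n))$. Since $2f\le-\ln\rho=(\ln m+O(1))/D$, it follows that $fn\le\ln n+O(1)$. Each row of $A$ is therefore zero, independently, with probability at least $\mu/m$ for some constant $\mu>0$.

In the notation of (2), this gives $\liminf\Pr[\Delta\ge k]\ge e^{-\mu}\mu^k/k!$ for every fixed $k$. For a uniform matrix, $\Pr[\Delta\ge k]=O(2^{-k^2})$. So for some large fixed $k$, the $k$-th term of (2) exceeds its value at $f=1/2$ by a positive constant. By the proof of Lemma 3, no other term is smaller than its value at $f=1/2$. Hence $\liminf Q_c>\pi_c$. ∎

### Part V: Proof of Theorem 1

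Write $\tilde\rho=1-2\tilde f_\epsilon(m,n)$.

**Part 1.** By Lemma 3, the minimum of $Q_2(m,n,f)$ over $f$ is $\pi_{m,2}$. This proves the claim. In particular, $\tilde f_\epsilon$ is finite for $\epsilon<\epsilon^*$ and large $m$.

**Part 2.** Lemma 11 with $c=2$ gives $m\tilde\rho^{\,D_\Omega}\le40$. It suffices to consider sequences with $m\to\infty$ along which $D$ is bounded or tends to infinity.

If $D$ is bounded, so is $D_\Omega$. Then $\tilde\rho\to0$, and both sides of the claimed formula tend to $1/2$.

If $D\to\infty$, then $D_\Omega\le(1+o(1))D$, so $\tilde\rho\le m^{-(1-o(1))/D}$. Conversely, fix $\kappa>0$. The choice $\rho=m^{-(1+\kappa)/D}$ satisfies (B), so Lemma 10 gives $Q_2\le\pi_2+o(1)<\frac12-\epsilon$ for large $m$. Hence $\tilde\rho=m^{-(1+o(1))/D}$. By concavity, $1-e^{-(1+o(1))x}=(1+o(1))(1-e^{-x})$ uniformly in $x>0$, and the formula follows.

**Part 3.** The function $Q_2(m,n,f)$ is continuous in $f$ and equals $1-2^{-m}>\frac12-\epsilon$ at $f=0$. So it equals exactly $\frac12-\epsilon$ at $f=\tilde f_\epsilon$. Let $\lambda\in[0,\infty]$ be any subsequential limit of $m\tilde\rho^{\,D}$. Theorem 2 gives

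$$\max\{\pi_2,L_2(\lambda)\}=\tfrac12-\epsilon.$$

Since $\frac12-\epsilon>\pi_2$, we have $L_2(\lambda)=\frac12-\epsilon$. The function $L_2$ is strictly increasing, because $\partial_tF=\frac12w^2\partial_w^2F>0$ for $w>0$. Hence $\lambda=\lambda_\epsilon$. ∎
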